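\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb, mathtools}
\usepackage{hyperref}
\usepackage[margin=30truemm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PS}{\mathrm{PS}}

\title[An elementary count of differences between PS numbers]{An elementary count of differences between Piatetski-Shapiro numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<\alpha<2$ and $\beta=1/(\alpha-1)$. Yoshida proved that the equation $d=\lfloor n^\alpha\rfloor-\lfloor m^\alpha\rfloor$ has asymptotically $\beta\alpha^{-\beta}\zeta(\beta)d^{\beta-1}$ solutions in positive integers as $d\to\infty$, provided that $\alpha<(\sqrt{21}+4)/5\approx1.717$. We give a short self-contained proof which uses neither equidistribution nor exponential sums. The main term comes from a telescoping sum, and the remainder is bounded by counting triples of consecutive integer points near a curve. The same proof covers every $\alpha<(\sqrt{10}+2)/3\approx1.721$ and gives a power-saving error term.
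\end{abstract}

\maketitle

\section{Introduction}
\subsection{The number of solutions of the equation $d=z-y$ in $\PS(\alpha)$}

Write $\mathbb{N}=\{1,2,\ldots\}$. The \textit{Piatetski-Shapiro sequence} with a non-integral exponent $\alpha>1$ is $\PS(\alpha)=\{\lfloor n^\alpha\rfloor : n\in\mathbb{N}\}$. The number of ways to express $d\in\mathbb{N}$ as a difference of two of its elements is
\[
\cN_\alpha(d)=\#\{(m,n)\in\mathbb{N}^2 : \lfloor n^\alpha\rfloor-\lfloor m^\alpha\rfloor=d\}.
\]
Yoshida \cite[Theorem~1.1]{Y1} established the following formula in the range $1<\alpha<(\sqrt{21}+4)/5\approx1.717$. Our purpose is to give a simpler proof, which also reaches slightly further.

\begin{theorem}\label{main}
	If $1<\alpha<(\sqrt{10}+2)/3\approx1.721$ and $\beta=1/(\alpha-1)$, then
	\[
	\lim_{d\to\infty}\frac{\cN_\alpha(d)}{d^{\beta-1}}=\beta\alpha^{-\beta}\zeta(\beta),
	\]
	where $\zeta(\beta)=\sum_{r\ge1}r^{-\beta}$.
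\end{theorem}

As in \cite[Corollary~1.2]{Y1}, one deduces a formula for the equation $x+y=z$.

\begin{corollary}\label{cor}
	For the same $\alpha$ and $\beta$, as $x\to\infty$,
	\[
	\#\{(l,m,n)\in\mathbb{N}^3 : l<x,\ \lfloor l^\alpha\rfloor+\lfloor m^\alpha\rfloor=\lfloor n^\alpha\rfloor\}
	\sim\frac{\beta\alpha^{-\beta}\zeta(\beta)}{\alpha(\beta-1)+1}x^{\alpha(\beta-1)+1}.
	\]
\end{corollary}
\begin{proof}[Proof of Corollary~$\ref{cor}$ assuming Theorem~$\ref{main}$]
	Sum the relation $\cN_\alpha(\lfloor l^\alpha\rfloor)\sim\beta\alpha^{-\beta}\zeta(\beta)l^{\alpha(\beta-1)}$ over $l<x$.
\end{proof}

We sort the solutions by $r=n-m$, as Yoshida does, but we replace both halves of his argument. For fixed $r$, he proves a two-dimensional equidistribution theorem on short intervals and derives lower and upper bounds from it separately. We observe that the errors caused by the floor function telescope, so that nothing needs to be known about the distribution of $n^\alpha$ modulo $1$. For large $r$, he makes three discrepancy estimates, based on the Erd\H{o}s--Tur\'an--Koksma inequality and on the exponential sum bounds of van der Corput and Sargos--Gritsenko. We use a single counting lemma (Lemma~\ref{triples}), which follows from Taylor's theorem. No result beyond calculus is quoted in the proof.

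\subsection{Related work and the origin of the ideas}

We know of no earlier proof of Yoshida's theorem other than that in \cite{Y1}. For sums in place of differences, Yoshida \cite{Y2} obtained an asymptotic formula when $1<\alpha<6/5$. In the opposite direction, Saito \cite{Saito} showed that $x+y=z$ has only finitely many solutions in $\PS(\alpha)$ for almost every $\alpha>3$. The paper \cite{Y1} also contains a bound for additive energies, which we do not discuss.

The reduction of the case of large $r$ to integer points near two curves (Step~1 of Section~\ref{proof2}) is taken from \cite[Proposition~2.3]{Y1}. The estimates in Lemma~\ref{derivatives} appear in \cite[Lemmas~5.4 and 5.5]{Y1}, where they are obtained by explicit differentiation. The number $(\sqrt{10}+2)/3$ already occurs in \cite[Lemma~2.6]{Y1} as the threshold for one of the two curves.

The telescoping in Section~\ref{proof1} adapts the familiar computation of the frequencies of the two gaps of a Beatty sequence; see \cite[Chapter~2]{Lothaire}. Lemma~\ref{triples} belongs to the elementary theory of integer points close to a curve, which goes back to Jarn\'{\i}k \cite{Jarnik} and is surveyed in \cite[Chapter~5]{Bordelles} and \cite{Zhao}. Discarding long gaps is the ``reduction principle'' of that theory, and classifying consecutive points by their gaps and determinants is an idea used by Swinnerton-Dyer \cite{SD}. For related and more elaborate estimates, see Huxley and Sargos \cite{HS1,HS2} and Filaseta and Trifonov \cite{FT}. We claim no novelty for this method; we have only chosen a form of it that has a short proof and suffices here.

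\section{More precise statements}
\subsection{An asymptotic formula with an error term}

\textbf{Notation.} Fix $1<\alpha<2$ and $\beta=1/(\alpha-1)>1$. The integer $d$ is always assumed to be sufficiently large, and we put
\[
X=d^{1/\alpha}.
\]
Since $\alpha\beta=\beta+1$, we have $d^\beta=X^{\beta+1}$, $d^{\beta-1}=X^{\beta+1-\alpha}$ and $\beta(2-\alpha)=\beta-1$. Implicit constants depend only on $\alpha$ unless we say otherwise. We write $\{x\}$ for the fractional part of $x$, and $\|x\|$ for its distance to the nearest integer. Finally, set
\[
\theta=\begin{cases}
	3-2\alpha+2\beta/3 & \text{if } \alpha<5/3 \text{ (i.e., } \beta>3/2),\\
	2/3 & \text{if } \alpha\ge5/3 \text{ (i.e., } \beta\le3/2).
\end{cases}
\]
In both cases $\theta\ge\max\{2/3,\,4-2\alpha\}$.

\begin{theorem}\label{error}
	For every $1<\alpha<2$,
	\[
	\cN_\alpha(d)=\beta\alpha^{-\beta}\zeta(\beta)d^{\beta-1}+O\bigl(d^{\beta-2}+X^\theta(\log X)^3\bigr).
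	\]
\end{theorem}

\begin{proof}[Proof of Theorem~$\ref{main}$ assuming Theorem~$\ref{error}$]
	We need $\theta<\beta+1-\alpha$. If $\alpha<5/3$, this is equivalent to $(2-\alpha)(\alpha-1)<1/3$, and the left-hand side is at most $1/4$. If $\alpha\ge5/3$, it is equivalent to $3\alpha^2-4\alpha-2<0$, that is, to $\alpha<(\sqrt{10}+2)/3$.
\end{proof}

For $r>0$, the function $f_r(x)=(x+r)^\alpha-x^\alpha$ is an increasing bijection from $[0,\infty)$ onto $[r^\alpha,\infty)$. For $m,r\in\mathbb{N}$, put
\[
D_r(m)=\lfloor(m+r)^\alpha\rfloor-\lfloor m^\alpha\rfloor
\quad\text{and}\quad
\nu_r(d)=\#\{m\in\mathbb{N} : D_r(m)=d\}.
\]
Then $\cN_\alpha(d)=\sum_{r\ge1}\nu_r(d)$ and
\begin{equation}\label{floor}
	D_r(m)-f_r(m)=\{m^\alpha\}-\{(m+r)^\alpha\}\in(-1,1).
\end{equation}
Theorem~\ref{error} rests on two propositions, whose proofs occupy Sections~\ref{proof1}--\ref{proof2}.

\begin{proposition}\label{small}
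	For every integer $1\le r\le X/2$,
	\[
	\nu_r(d)=\beta(r\alpha)^{-\beta}d^{\beta-1}\bigl(1+O(1/d)\bigr)+O(r).
	\]
\end{proposition}

\begin{proposition}\label{large}
	For every $L\ge1$,
	\[
	\sum_{r>L}\nu_r(d)\ll(d/L)^{\beta-1}+X^\theta(\log X)^3.
	\]
\end{proposition}

\begin{proof}[Proof of Theorem~$\ref{error}$ assuming Propositions~$\ref{small}$ and $\ref{large}$]
	Take $L=X^{2-\alpha}$, which is at most $X/2$. Since $\sum_{r\le L}r^{-\beta}=\zeta(\beta)+O(L^{1-\beta})$, the two propositions give
	\[
	\cN_\alpha(d)-\beta\alpha^{-\beta}\zeta(\beta)d^{\beta-1}
	\ll d^{\beta-2}+L^2+(d/L)^{\beta-1}+X^\theta(\log X)^3.
	\]
	It remains to note that $(d/L)^{\beta-1}=L^2=X^{4-2\alpha}\le X^\theta$.
\end{proof}

\subsection{Arithmetic progressions with a given difference}

For an integer $k\ge2$, let $\cN_{\alpha,k}(d)$ count the pairs $(m,r)\in\mathbb{N}^2$ such that $\lfloor(m+jr)^\alpha\rfloor=\lfloor m^\alpha\rfloor+jd$ for all integers $0\le j<k$. Yoshida \cite[Theorem~2.1]{Y1} proved his formula in this generality. In Section~\ref{AP}, we reduce the general case to the two propositions above.

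\begin{theorem}\label{mainAP}
	For every $1<\alpha<2$ and every fixed integer $k\ge2$,
	\[
	\cN_{\alpha,k}(d)=\frac{\beta\alpha^{-\beta}\zeta(\beta)}{k-1}d^{\beta-1}+O_{\alpha,k}\bigl(d^{\beta-2}+X^\theta(\log X)^3\bigr).
	\]
	The error term is $o(d^{\beta-1})$ if $\alpha<(\sqrt{10}+2)/3$.
\end{theorem}

\section{Telescoping sums and proof of Proposition~$\ref{small}$}\label{proof1}

We first compute the derivative of the inverse of $f_r$.

\begin{lemma}\label{inverse}
	If $0<r\le X/2$ and $|v-d|<1$, then
	\[
	(f_r^{-1})'(v)=\beta(r\alpha)^{-\beta}v^{\beta-1}+O(r^{1-\alpha})\ll d^{\beta-1}r^{-\beta}.
	\]
\end{lemma}
\begin{proof}
	Since $f_r(0)=r^\alpha<d/2\le d-1$, the number $x=f_r^{-1}(v)$ is defined and positive. By the mean value theorem, there are $\xi,\eta\in(x,x+r)$ with
	\[
	f_r'(x)=r\alpha(\alpha-1)\xi^{\alpha-2}\quad\text{and}\quad v=r\alpha\eta^{\alpha-1}.
	\]
	Thus $(f_r^{-1})'(v)=\beta\xi^{2-\alpha}/(r\alpha)$ and $\eta^{2-\alpha}=(v/(r\alpha))^{\beta-1}$. The asserted equality follows because $|\xi^{2-\alpha}-\eta^{2-\alpha}|\le|\xi-\eta|^{2-\alpha}\le r^{2-\alpha}$. For the upper bound, note that $r^{1-\alpha}=(r^\alpha)^{\beta-1}r^{-\beta}\le d^{\beta-1}r^{-\beta}$.
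\end{proof}

\begin{proof}[Proof of Proposition~$\ref{small}$]
	By \eqref{floor}, every solution of $D_r(m)=d$ lies in one of the two sets of consecutive integers
	\[
	\cI_-=\{m\in\mathbb{N} : d-1<f_r(m)\le d\},\quad
	\cI_+=\{m\in\mathbb{N} : d<f_r(m)<d+1\}.
	\]
	Moreover, $D_r(m)\in\{d-1,d\}$ on $\cI_-$, and $D_r(m)\in\{d,d+1\}$ on $\cI_+$. Hence
	\begin{equation}\label{linear}
		\nu_r(d)=\sum_{m\in\cI_-}\bigl(D_r(m)-d+1\bigr)+\sum_{m\in\cI_+}\bigl(d+1-D_r(m)\bigr).
	\end{equation}
	Over any set of consecutive integers $p\le m<q$, the differences \eqref{floor} telescope:
	\[
	\Biggl|\sum_{p\le m<q}\bigl(D_r(m)-f_r(m)\bigr)\Biggr|
	=\Biggl|\sum_{j=0}^{r-1}\bigl(\{(p+j)^\alpha\}-\{(q+j)^\alpha\}\bigr)\Biggr|\le r.
	\]
	We may therefore replace $D_r$ with $f_r$ in \eqref{linear} at a cost of at most $2r$, and obtain
	\[
	\nu_r(d)=\sum_{m\ge1}\max\{0,\,1-|f_r(m)-d|\}+O(r).
	\]
	As a function of a real variable $m\ge0$, the summand rises from $0$ to $1$ and then falls back to $0$. So the sum differs from the corresponding integral by $O(1)$. The substitution $f_r(m)=d+s$ now gives
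	\[
	\nu_r(d)=\int_{-1}^1(1-|s|)\,(f_r^{-1})'(d+s)\,ds+O(r).
	\]
	Since $\int_{-1}^1(1-|s|)\,ds=1$, Lemma~\ref{inverse} completes the proof.
\end{proof}

\section{Integer points close to a curve and preliminary lemmas}\label{prelim}

The next lemma is the only counting tool needed for Proposition~\ref{large}.

\begin{lemma}\label{triples}
	Let $N,A\ge1$ and $\lambda,\delta>0$. Let $\varphi\colon[N,2N]\to\mathbb{R}$ be a $C^3$ function with $|\varphi''|\asymp\lambda$ and $|\varphi'''|\gg\lambda/N$ throughout. Then the set $\cS$ of integers $x\in[N,2N]$ with $\|\varphi(x)\|\le\delta$ satisfies
	\[
	\#\cS\ll\frac{N}{A}+(1+A^3\lambda)(A+N\delta)\Bigl(A+\frac{\delta}{\lambda}\Bigr)(\log 2A)^2,
	\]
	where the implicit constant depends only on those in the hypotheses.
\end{lemma}
\begin{proof}
	At most $N/A$ gaps between consecutive elements of $\cS$ exceed $A$. Hence, for all but at most $2N/A+2$ elements $x\in\cS$, there are integers $1\le a,b\le A$ with
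	\begin{equation}\label{triple}
		x-a,\ x,\ x+b\in\cS.
	\end{equation}
	Fix $a$ and $b$, and define two functions on $[N+a,2N-b]$ by
	\[
	F(x)=\varphi(x)-\varphi(x-a),\quad
	G(x)=a\varphi(x+b)-(a+b)\varphi(x)+b\varphi(x-a).
	\]
	By Taylor's theorem, $G(x)=\frac{ab}{2}\bigl(b\varphi''(\xi_1)+a\varphi''(\xi_2)\bigr)$ for some $\xi_1,\xi_2\in[N,2N]$. The derivative $G'(x)$ has the same form with $\varphi'''$, which has constant sign, in place of $\varphi''$. Also, $F'(x)=a\varphi''(\xi_3)$ for some $\xi_3\in[N,2N]$. Thus
	\[
	|G|\ll A^3\lambda,\quad |G'|\gg ab(a+b)\lambda/N,\quad |F'|\asymp a\lambda.
	\]
	Suppose that $x$ satisfies \eqref{triple}, and let $u$ and $v$ be integers nearest to $G(x)$ and $F(x)$, respectively. Then
	\[
	|G(x)-u|\le2(a+b)\delta\quad\text{and}\quad|F(x)-v|\le2\delta.
	\]
	We count the possibilities for $u$, $v$ and $x$ in this order.
	\begin{itemize}
		\item There are $O(1+A^3\lambda)$ possible values of $u$.
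		\item Given $u$, the first inequality confines $x$ to an interval of length $O(N\delta/(ab\lambda))$. On this interval $F$ varies by $O(N\delta/b)$, so there are $O(1+N\delta/b)$ possible values of $v$.
		\item Given $v$, the second inequality leaves $O(1+\delta/(a\lambda))$ possible values of $x$.
	\end{itemize}
	Multiplying these three bounds and summing over $a,b\le A$, we obtain the lemma.
\end{proof}

One of the curves to which we apply Lemma~\ref{triples} is defined implicitly. Its derivatives can be read off from a power series.

\begin{lemma}\label{derivatives}
	There is a constant $c\in(0,1/4]$, depending only on $\alpha$, such that the function $y(r)=f_r^{-1}(d)$ is smooth and satisfies
	\[
	|y''(r)|\asymp d^\beta r^{-\beta-2}\quad\text{and}\quad|y'''(r)|\asymp d^\beta r^{-\beta-3}
	\]
	for all real $0<r\le2cX$.
\end{lemma}
\begin{proof}
	The function $\Phi(w,z)=\alpha\int_0^1(w+sz)^{\alpha-1}\,ds$ is analytic near $(\alpha^{-\beta},0)$, and at that point $\Phi=1$ and $\partial\Phi/\partial w>0$. By the implicit function theorem, there is a convergent power series $w(z)=\alpha^{-\beta}+w_1z+\cdots$, depending only on $\alpha$, with $\Phi(w(z),z)=1$.

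	Let $z=(r/X)^{\beta+1}$ be small. Since $r=(d/r)^\beta z$, we have
	\[
	f_r\bigl((d/r)^\beta w(z)\bigr)
	=r\alpha\int_0^1\bigl((d/r)^\beta w(z)+sr\bigr)^{\alpha-1}\,ds
	=d\cdot\Phi(w(z),z)=d.
	\]
	Hence $y(r)=d^\beta r^{-\beta}w\bigl((r/X)^{\beta+1}\bigr)$. Differentiating term by term, we get
	\[
	y^{(j)}(r)=(-1)^j\beta(\beta+1)\cdots(\beta+j-1)\,d^\beta r^{-\beta-j}\bigl(\alpha^{-\beta}+O(z)\bigr)
	\]
	for $j=2,3$, and the lemma holds for any sufficiently small $c$.
\end{proof}

\section{Proof of Proposition~$\ref{large}$}\label{proof2}

Let $c$ and $y$ be as in Lemma~\ref{derivatives}, and put $g(x)=(x^\alpha+d)^{1/\alpha}$.

\begin{proof}[Proof of Proposition~$\ref{large}$]
	\textbf{Step~1.}
	We reduce the problem to integer points near the graphs of $y$ and $g$. Suppose that $D_r(m)=d$, so that $|f_r(m)-d|<1$. Below, $C_1$ and $C_2$ are positive constants depending only on $\alpha$.

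	If $r\le cX$, then Lemma~\ref{inverse} gives $|m-y(r)|\le C_1d^{\beta-1}r^{-\beta}$. Hence $\nu_r(d)\le2C_1d^{\beta-1}r^{-\beta}+1$, and $\nu_r(d)=0$ unless $r$ belongs to
	\[
	\cS_1=\{r\in\mathbb{N} : r\le cX,\ \|y(r)\|\le C_1d^{\beta-1}r^{-\beta}\}.
	\]

	If $r>cX$, then $r\alpha m^{\alpha-1}<f_r(m)<d+1$ gives $m\le C_2X$. Since $g(m)\ge X$, and since $|s-1|\le|s^\alpha-1|$ for $s=(m+r)/g(m)$, we also have
	\[
	|m+r-g(m)|\le g(m)^{1-\alpha}\,|(m+r)^\alpha-g(m)^\alpha|<X^{1-\alpha}.
	\]
	Hence $m$ belongs to
	\[
	\cS_2=\{m\in\mathbb{N} : m\le C_2X,\ \|g(m)\|\le X^{1-\alpha}\},
	\]
	and $m$ determines $r$ because $\lfloor n^\alpha\rfloor$ is strictly increasing in $n\in\mathbb{N}$. Altogether,
	\begin{equation}\label{reduction}
		\sum_{r>L}\nu_r(d)\ll(d/L)^{\beta-1}+\#\cS_1+\#\cS_2.
	\end{equation}

	\textbf{Step~2.}
	Each $\cS_i$ has at most $X^{2/3}\le X^\theta$ elements less than $X^{2/3}$. Its other elements are covered by $O(\log X)$ intervals $[N,2N]$ with $N=tX$ and $t\ge X^{-1/3}$, where $t\le c$ for $\cS_1$ and $t\le C_2$ for $\cS_2$. It suffices to show that each such interval contains $O(X^\theta(\log X)^2)$ elements of $\cS_i$.

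	We apply Lemma~\ref{triples} with $A=tX^{1/3}\ge1$. Then $N/A=X^{2/3}$ and $\log2A\ll\log X$, so we only need to check the hypotheses and the bound
	\begin{equation}\label{goal}
		P\coloneqq(1+A^3\lambda)(A+N\delta)(A+\delta/\lambda)\ll X^\theta.
	\end{equation}
	Put $Z=\max\{X^{1/3},X^{2-\alpha}\}$, and recall that $Z^2\le X^\theta$.

	\textbf{Step~3.}
	For $\cS_1$, Lemma~\ref{derivatives} allows us to take
	\[
	\varphi=y,\quad
	\lambda=d^\beta N^{-\beta-2}=X^{-1}t^{-\beta-2},\quad
	\delta=C_1d^{\beta-1}N^{-\beta}=C_1X^{1-\alpha}t^{-\beta}.
	\]
	Since $t\le1$,
	\[
	P\ll(1+t^{1-\beta})(X^{1/3}t+X^{2-\alpha}t^{1-\beta})(X^{1/3}t+X^{2-\alpha}t^2)\ll Z^2t^{3-2\beta}.
	\]
	If $\beta\le3/2$, then $Z^2t^{3-2\beta}\le Z^2\le X^\theta$. If $\beta>3/2$, then $Z=X^{2-\alpha}$, and $t\ge X^{-1/3}$ gives $Z^2t^{3-2\beta}\le X^{4-2\alpha+(2\beta-3)/3}=X^\theta$. This proves \eqref{goal} for $\cS_1$.

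	\textbf{Step~4.}
	For $\cS_2$, we compute
	\begin{gather*}
		g''(x)=(\alpha-1)d\,x^{\alpha-2}(x^\alpha+d)^{1/\alpha-2},\\
		-\frac{g'''(x)}{g''(x)}=\frac{2-\alpha}{x}+\frac{(2\alpha-1)x^{\alpha-1}}{x^\alpha+d}\ge\frac{2-\alpha}{x}.
	\end{gather*}
	As $x^\alpha+d\asymp d$ on $[N,2N]$, we may take
	\[
	\varphi=g,\quad
	\lambda=X^{1-\alpha}N^{\alpha-2}=X^{-1}t^{\alpha-2},\quad
	\delta=X^{1-\alpha}.
	\]
	Since $t\ll1$,
	\[
	P=(1+t^{\alpha+1})(X^{1/3}t+X^{2-\alpha}t)(X^{1/3}t+X^{2-\alpha}t^{2-\alpha})\ll Z^2\le X^\theta.
	\]
	This proves \eqref{goal} for $\cS_2$.
\end{proof}

The proofs of Theorems~\ref{main} and \ref{error} are now complete.

\begin{remark}
	If $\alpha<(\sqrt5+1)/2\approx1.618$, then $X=o(d^{\beta-1})$. In this range, the trivial bound $\#\cS_1+\#\cS_2\ll X$ in \eqref{reduction} already yields Theorem~\ref{main}. One can then take $c=1/4$ and omit Section~\ref{prelim} and Steps~2--4.
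\end{remark}

\section{Proof of Theorem~$\ref{mainAP}$}\label{AP}

We show that, with few exceptions, a progression can be recognized from its first and last terms.

\begin{proof}[Proof of Theorem~$\ref{mainAP}$]
	Put $h=k-1$ and $L=X^{2-\alpha}$, and let $d$ be so large that $hL\le X/2$. Let $\nu_{r,k}(d)$ count the $m\in\mathbb{N}$ for which every summand in
	\[
	D_{hr}(m)=D_r(m)+D_r(m+r)+\cdots+D_r(m+(h-1)r)
	\]
	equals $d$. Then $\cN_{\alpha,k}(d)=\sum_{r\ge1}\nu_{r,k}(d)$.

	Let $r\le L$. By \eqref{floor} and the monotonicity of $f_r$, all the summands are at least $d$ if $m\ge f_r^{-1}(d)$, and all are at most $d$ if $m+hr\le f_r^{-1}(d)$. In either case, they all equal $d$ if and only if $D_{hr}(m)=hd$. At most $hr$ values of $m$ fall under neither case. Therefore, Proposition~\ref{small} with $(hr,hd)$ in place of $(r,d)$ gives
	\[
	\nu_{r,k}(d)=\nu_{hr}(hd)+O(hr)
	=\frac{\beta(r\alpha)^{-\beta}d^{\beta-1}}{h}\bigl(1+O(1/d)\bigr)+O(hr).
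	\]
	For $r>L$, we use $\nu_{r,k}(d)\le\nu_r(d)$ and Proposition~\ref{large}. Summing over $r$ as in the proof of Theorem~\ref{error}, we obtain the stated formula. The last assertion was checked in the proof of Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bordelles}
O.~Bordell\`es, \textit{Arithmetic Tales}, Universitext, Springer, London, 2012.

\bibitem{FT}
M.~Filaseta and O.~Trifonov, \textit{The distribution of fractional parts with applications to gap results in number theory}, Proc. London Math. Soc. (3) \textbf{73} (1996), 241--278.

\bibitem{HS1}
M.~N.~Huxley and P.~Sargos, \textit{Points entiers au voisinage d'une courbe plane de classe $C^n$}, Acta Arith. \textbf{69} (1995), 359--366.

\bibitem{HS2}
M.~N.~Huxley and P.~Sargos, \textit{Points entiers au voisinage d'une courbe plane de classe $C^n$, II}, Funct. Approx. Comment. Math. \textbf{35} (2006), 91--115.

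\bibitem{Jarnik}
V.~Jarn\'{\i}k, \textit{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. \textbf{24} (1926), 500--518.

\bibitem{Lothaire}
M.~Lothaire, \textit{Algebraic Combinatorics on Words}, Cambridge University Press, Cambridge, 2002.

\bibitem{Saito}
K.~Saito, \textit{Finiteness of solutions to linear Diophantine equations on Piatetski-Shapiro sequences}, Acta Arith. \textbf{222} (2026), 327--350.

\bibitem{SD}
H.~P.~F.~Swinnerton-Dyer, \textit{The number of lattice points on a convex curve}, J. Number Theory \textbf{6} (1974), 128--135.

\bibitem{Y1}
Y.~Yoshida, \textit{On the number of representations of integers as differences between Piatetski-Shapiro numbers}, arXiv:2103.14239.

\bibitem{Y2}
Y.~Yoshida, \textit{Asymptotic and non-asymptotic results for a binary additive problem involving Piatetski-Shapiro numbers}, arXiv:2403.16691.

\bibitem{Zhao}
Z.~Zhao, \textit{Integral points close to smooth plane curves}, arXiv:2407.01778.

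\end{thebibliography}

\end{document}
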